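\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\bU}{\bm U}
\newcommand{\bV}{\bm V}
\newcommand{\bF}{\bm F}
\newcommand{\bR}{\bm R}
\newcommand{\bv}{\bm v}
\newcommand{\bn}{\bm n}
\newcommand{\mm}{\bm m}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Sharp time step conditions for physical-constraints-preserving
central discontinuous Galerkin methods for special relativistic
hydrodynamics with a causal equation of state}
\author{Claude}
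\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known physical-constraints-preserving (PCP) central discontinuous Galerkin
(DG) methods for special relativistic hydrodynamics rest on sufficient
conditions on the equation of state (EOS) and on the time step. This paper
replaces them by sharp conditions, for every polynomial degree $K$ and every
dimension $d$. Causality of the EOS is first shown to be necessary and
sufficient for the primitive states to be in bijection with the usual convex
cone of conservative states. It also implies the Lax--Friedrichs splitting
property. A cellwise limiter is then constructed that makes the methods PCP
whenever the maximal time step satisfies
$2\tau(\sum_i\Delta x_i^{-2})^{1/2}<1$. This condition does not involve $K$,
and its constant is optimal. For every $r\le K+1$, the threshold up to which a
cellwise PCP limiter can keep order $r$ at zeros of the density is determined.
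The new limiter attains all these thresholds, and explicit bounds locate the
one for full order within a factor $1+O(d/K^2)$. For $d\ge2$, full order is kept
at larger time steps than any cell average decomposition allows. The exact
threshold for limiters that check only point values is also found, for $d=1$
and for $d=2$, $K\ge2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Relativistic hydrodynamics (RHD) describes astrophysical jets, gamma-ray bursts
and other flows whose speed is close to that of light. A computation of such a
flow can continue only while the density and the pressure stay positive and the
velocity stays subluminal. Schemes that provably keep these bounds are called
physical-constraints-preserving (PCP). For the ideal equation of state (EOS)
they were developed in \cite{WT15,QSY}, building on the work of Zhang and Shu
\cite{ZS1,ZS2} and on flux limiters such as that of \cite{HAS}.

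The central discontinuous Galerkin (DG) methods \cite{LSTZ} evolve two
solutions on overlapping meshes and need no Riemann solver. Positivity-preserving
versions were given in \cite{LLLX}, and Wu and Tang \cite{WT17} constructed PCP
central DG methods for RHD with a general EOS. Take the speed of light to be one.
Let $K$ be the polynomial degree and $\tau$ the maximal time step that appears
in the scheme, and put
\begin{equation}\label{eq:mu}
 \mu_i=\frac{2\tau}{\Delta x_i},\qquad
 |\mu|_1=\sum_{i=1}^d\mu_i,\qquad
 |\mu|=\Big(\sum_{i=1}^d\mu_i^2\Big)^{1/2},\qquad
 \mu_*=\max_i\mu_i,\qquad k=\Big\lfloor\frac K2\Big\rfloor .
\end{equation}
The main result of \cite{WT17} (Theorems 4.3 and 4.7 there) is that, for $d\le2$,
the limited methods are PCP if
\begin{equation}\label{eq:WT}
 |\mu|_1\le\frac1{(k+1)(k+2)} .
\end{equation}
The EOS is assumed there to be causal, to have positive thermal expansion, and to
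satisfy an inequality taken from kinetic theory.

Condition \eqref{eq:WT} comes from a cell average decomposition, which writes a
mean value as a positive combination of face averages and point values. Cui, Ding
and Wu \cite{CDW} studied the optimal decompositions for non-central DG methods.
For total degree $K$ in two dimensions they obtained formulas for $K\le7$ and an
algorithm for larger $K$. Ding and Wu \cite{DW} carried this technique over to
overlapping meshes and relaxed the time step condition of central DG methods.
The recent framework of Peng, Wu and Xu \cite{PWX} uses the Gauss--Lobatto
decomposition and leaves its optimization to future work. In another direction,
Johnson and Rossmanith \cite{JR} observed, for non-central methods, that one may
check a linear functional of the solution in place of interior point values.
They showed that this keeps the accuracy when the functional is nonnegative on
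polynomials that are nonnegative in the cell.

The aim of this paper is to find where the PCP property of central DG methods,
and then the accuracy of their limiters, actually fail. The results hold for all
$K$ and $d$ unless stated otherwise.
\begin{enumerate}
\item Causality is the exact condition on the EOS (Theorem \ref{thm:eos}). The
kinetic inequality is a consequence of it, and no sign of the thermal expansion
is needed.
\item With a new cellwise limiter the methods are PCP if $|\mu|<1$. No limiter
that leaves constants unchanged makes them PCP if $|\mu|>1$
(Theorem \ref{thm:pcp}).
\item There are constants $|\mu|=\Theta_0\le\Theta_1\le\cdots$ with the following
property (Theorem \ref{thm:acc}). Near zeros of the density the new limiter keeps
order $r\le K+1$ if $\Theta_{\lfloor(r-1)/2\rfloor}<1$, and no cellwise PCP limiter
does so if $\Theta_{\lfloor(r-1)/2\rfloor}>1$. In particular, full order is kept if
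\begin{equation}\label{eq:full}
 (k+1)\sqrt{|\mu|^2+k(k+2)\mu_*^2}<1,
\end{equation}
and this explicit condition is optimal up to a factor
$\sqrt{1+(d-1)/(k+1)^2}$.
\item If only point values are checked, as in \cite{WT17}, then \eqref{eq:WT} may
be replaced by
\begin{equation}\label{eq:nodal}
 (k+1)\big(|\mu|_1+(K-k)\mu_*\big)\le1 .
\end{equation}
This is optimal for $d=1$, and asymptotically optimal as $K\to\infty$ for each $d$.
For $d=2$ and $K\ge2$ the exact threshold is also identified, in closed form when
$K=2$ (Theorem \ref{thm:nodal} and Lemma \ref{lem:K2}).
\end{enumerate}
The gain over cell average decompositions has two sources. First, the velocity of
a smooth flow is almost constant in a cell and has length less than one, so a sum
over the coordinate directions becomes a Euclidean norm. Second, at the scale of
a cell a smooth nonnegative density resembles a polynomial that is nonnegative on
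all of $\R^d$, and not merely in the cell.

Section \ref{sec:eq} introduces the equations and the EOS. Section \ref{sec:adm}
studies the admissible states. Section \ref{sec:num} presents the methods and
proves the time step conditions, and Section \ref{sec:cmp} compares them with the
earlier ones. Section \ref{sec:con} concludes the paper.

\section{Governing equations}\label{sec:eq}

The special RHD equations in $d\ge1$ space dimensions are
\begin{equation}\label{eq:rhd}
 \partial_t\bU+\sum_{i=1}^d\partial_{x_i}\bF_i(\bU)=\bm0,\qquad
 \bU=(D,\mm,E),\qquad \bF_i=(Dv_i,\ v_i\mm+p\bm e_i,\ m_i),
\end{equation}
where $\bm e_i$ is the $i$th coordinate vector and
\begin{equation}\label{eq:map}
 D=\rho W,\qquad \mm=(\cE+p)W^2\bv,\qquad E=(\cE+p)W^2-p .
\end{equation}
Here $\rho$ is the rest-mass density, $\bv$ the velocity, $p$ the pressure and
$W=(1-|\bv|^2)^{-1/2}$ the Lorentz factor. With $e$ the specific internal energy,
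$\cE=\rho(1+e)$ is the energy density in the rest frame and $h=1+e+p/\rho$ is the
specific enthalpy. A \emph{primitive state} is a triple $(\rho,e,\bv)$ with
$\rho>0$, $e>0$ and $|\bv|<1$.

Throughout the paper an EOS is a positive function $p=P(\rho,e)$ of class $C^1$ on
$(0,\infty)^2$ such that
\begin{equation}\label{eq:cold}
 P(\rho,e)\to0\quad\text{as }(\rho,e)\to(\rho_0,0),\qquad\text{for every }\rho_0>0 .
\end{equation}
The squared sound speed is
\[
 c_s^2=\frac1h\Big(P_\rho+\frac p{\rho^2}P_e\Big),
\]
and the EOS is called \emph{causal} if $c_s^2\le1$ everywhere.

In \cite{WT17} the EOS is given by a $C^1$ function $e(p,\rho)$ that tends to $0$
as $p\to0$ and to $\infty$ as $p\to\infty$. It is required to satisfy
\begin{equation}\label{eq:WTeos}
 h\Big(\frac1\rho-\frac{\partial h}{\partial p}\Big)<\frac{\partial h}{\partial\rho}<0,
 \qquad h\ge\sqrt{1+p^2/\rho^2}+p/\rho .
\end{equation}
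The first condition gives $\partial e/\partial p>0$ and $0<c_s^2<1$. Hence such an
EOS can be solved for $p$, satisfies \eqref{eq:cold}, and is causal. The second
condition is equivalent to $\cE^2\ge\rho^2+p^2$. The next lemma shows that it
need not be assumed.

\begin{lemma}\label{lem:taub}
A causal EOS satisfies $\cE^2\ge\rho^2+p^2$. The inequality is strict if
$c_s^2<1$ everywhere.
\end{lemma}

\begin{proof}
Put $s=\ln\rho$ and $y=P/\rho$. Follow the isentrope $de/ds=y$ backwards from a
given state $(s_0,e_0)$, on its maximal interval $(s_-,s_0]$. Along it
$dy/ds=hc_s^2-y$. Therefore $g=(1+e)^2-y^2$ satisfies
\[
 \frac{dg}{ds}=2y\big(1+e+y-hc_s^2\big)=2yh(1-c_s^2)\ge0 .
\]
The function $e$ is positive and decreases as $s$ decreases. If $s_-$ is finite,
maximality forces $e\to0$, and then $y\to0$ by \eqref{eq:cold}. If $s_-=-\infty$,
then $\int_{-\infty}^{s_0}y\,ds\le e_0$, so $y\to0$ along a sequence $s\to-\infty$.
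In both cases $g(s_0)\ge\limsup_{s\to s_-}g\ge1$, which is the assertion. If
$c_s^2<1$, then $g$ is strictly increasing and $g(s_0)>1$.
\end{proof}

\section{Admissible states}\label{sec:adm}

Following \cite{WT15,WT17}, consider
\[
 \G=\big\{\bU:\ D>0,\ q(\bU)>0\big\},\qquad q(\bU)=E-\sqrt{D^2+|\mm|^2},
\]
and call its elements \emph{admissible}. The function $q$ is concave and
positively homogeneous. Thus $\G$ is an open convex cone and
$\G+\overline\G\subset\G$. For $\bn\in\R^d$ write $\bn\cdot\bF=\sum_in_i\bF_i$.

\begin{thm}\label{thm:eos}
The map \eqref{eq:map} is a bijection from the primitive states onto $\G$ if and
only if the EOS is causal. In that case its inverse is continuous, and every
$\bU\in\G$ satisfies
\begin{equation}\label{eq:LF}
 \bU+\bn\cdot\bF(\bU)\in\G\quad\text{for }|\bn|<1,\qquad
 \bU+\bn\cdot\bF(\bU)\in\overline\G\quad\text{for }|\bn|=1 .
\end{equation}
If $c_s^2<1$ everywhere, then the first inclusion also holds for $|\bn|=1$.
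\end{thm}

\begin{proof}
Assume that the EOS is causal, and fix a primitive state. Put $a=1+\bn\cdot\bv$
and $Z=(\cE+p)W^2$. Then
\[
 \bU+\bn\cdot\bF=(D_n,\mm_n,E_n)=(aD,\ aZ\bv+p\bn,\ aZ-p),
\]
and expansion of the squares gives
\begin{equation}\label{eq:id}
 E_n^2-|\mm_n|^2-D_n^2=a^2W^2\big(\cE^2-\rho^2-p^2\big)+p^2\big(1-|\bn|^2\big).
\end{equation}
For $|\bn|\le1$ one has $D_n>0$. For $|\bn|<1$ the right side of \eqref{eq:id} is
positive by Lemma \ref{lem:taub}, so $E_n\ne0$. Since $E_n>0$ at $\bn=\bm0$, it
follows that $E_n>0$ on the open ball. This proves the first inclusion in
\eqref{eq:LF}, and the second follows by continuity. If $c_s^2<1$, the same
argument applies on the closed ball. The case $\bn=\bm0$ shows that
\eqref{eq:map} takes its values in $\G$.

Next let the EOS be arbitrary and let $\bU\in\G$. For $p\ge0$ define
\[
 \bv(p)=\frac{\mm}{E+p},\qquad \rho(p)=D\sqrt{1-|\bv(p)|^2},\qquad
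 \cE(p)=E-\mm\cdot\bv(p),\qquad e(p)=\frac{\cE(p)}{\rho(p)}-1 .
\]
Using $\cE+p=(E+p)(1-|\bv|^2)$, one finds
\[
 \cE'=|\bv|^2,\qquad \rho'=\frac{\rho|\bv|^2}{\cE+p},\qquad e'=\frac p{\rho^2}\rho'\ge0 .
\]
Hence $e(p)\ge e(0)=\sqrt{E^2-|\mm|^2}/D-1>0$, and the function
$\Phi(p)=p-P(\rho(p),e(p))$ is well defined. Its positive zeros correspond
one-to-one to the preimages of $\bU$ under \eqref{eq:map}. Clearly $\Phi(0)<0$. As
$p\to\infty$, the pair $(\rho,e)$ tends to $(D,E/D-1)$, so $\Phi\to\infty$. At any
zero,
\begin{equation}\label{eq:Phi}
 \Phi'=1-\rho'\Big(P_\rho+\frac p{\rho^2}P_e\Big)=1-|\bv|^2c_s^2 .
\end{equation}
For a causal EOS this is positive. Thus $\Phi$ has exactly one zero, which depends
continuously on $\bU$ by the implicit function theorem.

Finally, suppose that $c_s^2>1$ at some $(\rho,e)$. Choose $|\bv|<1$ with
$|\bv|^2c_s^2>1$, and let $\bU$ be the image of this state. If $\bU\notin\G$, the map
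does not take its values in $\G$. If $\bU\in\G$, then $\Phi'<0$ at the corresponding
zero. Since $\Phi(0)<0$, there is a smaller zero, and the map is not injective.
\end{proof}

\begin{remark}
The derivative \eqref{eq:Phi} is classical. Kastaun, Kalinani and Ciolfi
\cite{KKC} proved that $c_s<1$ suffices for unique recovery of the primitive
variables, even with a magnetic field. What Theorem \ref{thm:eos} adds is that
causality alone determines the range $\G$ and gives \eqref{eq:LF}, and that
causality is necessary.
\end{remark}

From now on the EOS is causal. All the counterexamples below use the following fact.

\begin{lemma}\label{lem:vel}
If $\bU$ varies in $\G$ so that $\mm/E$ tends to a unit vector $\bn$, then
$\bv\to\bn$, whatever the behavior of $D$.
\end{lemma}

\begin{proof}
The velocity is a positive multiple of $\mm$. Since $p\le\cE$ by Lemma \ref{lem:taub},
\[
 \frac{|\mm|}E=\frac{(\cE+p)|\bv|}{\cE+p|\bv|^2}\le\frac{2|\bv|}{1+|\bv|^2} .
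\]
Hence $|\mm|/E\to1$ forces $|\bv|\to1$.
\end{proof}

One more property is needed, and only for the accuracy estimate near $D=0$:
\begin{equation}\label{eq:vac}
 p(\bU)\ \text{extends continuously to }\{D\ge0,\ q(\bU)>0\}.
\end{equation}
It holds if $P/\cE$ tends to a constant $\gamma\in(0,1]$ as $e\to\infty$, uniformly
in $\rho$. Indeed, let $\bU\to(0,\mm_0,E_0)$ with $E_0>|\mm_0|$. Then $\rho\to0$ and
$E-|\mm|\le\cE\le E$, so $e\to\infty$ and $p$ is bounded. Every limit of $p$ solves
$p=\gamma\big(E_0-|\mm_0|^2/(E_0+p)\big)$, and this equation has a unique nonnegative
root. This covers the ideal EOS with adiabatic index in $(1,2]$ and the three other
examples in \cite{WT17}, for which $\gamma=1/3$.

\section{Numerical methods}\label{sec:num}

\subsection{The scheme and its subcell states}

Take a uniform Cartesian mesh of $\R^d$ with sizes $\Delta x_i$, and the dual mesh
whose cells are centered at its vertices. Put $\Delta=\max_i\Delta x_i$. Let $\PP^K$
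denote the polynomials of total degree at most $K$. On a cell $I$ of either mesh,
the components of the central DG solution $\bU_I$ lie in $\PP^K$, and
\begin{equation}\label{eq:cdg}
 \frac d{dt}\int_I\bU_Iw=\frac1\tau\int_I(\bU^*-\bU_I)w
 +\sum_i\int_I\bF_i(\bU^*)\,\partial_{x_i}w-\int_{\partial I}\bm\nu\cdot\bF(\bU^*)\,w
 \qquad\text{for all }w\in\PP^K .
\end{equation}
Here $\bU^*$ is the solution on the other mesh and $\bm\nu$ is the outer normal.
The other mesh cuts $I$ into $2^d$ subcells. As in \cite{WT17}, the flux integrals
are evaluated on each subcell and each subface by the tensor Gauss rule with
$Q\ge K+1$ points per direction.

Map each cell $J$ to $\hat J=[-1,1]^d$ by $\xi_i=2(x_i-x_{J,i})/\Delta x_i$, where
$x_J$ is its center. For $\sigma\in\{-1,1\}^d$ let
\[
 \kappa_\sigma=\{\xi\in\hat J:\ \sigma_i\xi_i\ge0\text{ for all }i\},\qquad
 f_{\sigma,i}=\kappa_\sigma\cap\{\xi_i=0\},
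\]
and let $\cS$ be the set of Gauss nodes of all these subcells and faces. Angle
brackets denote mean values, computed by the Gauss rule when the integrand
involves a flux or a velocity. For a polynomial $\bV$ that is admissible on $\cS$,
define the \emph{subcell states}
\begin{equation}\label{eq:R}
 \bR_\sigma(\bV)=\av{\bV}_{\kappa_\sigma}+\sum_{i=1}^d\sigma_i\mu_i\av{\bF_i(\bV)}_{f_{\sigma,i}} .
\end{equation}
Write $R^D_\sigma$ for the density component. The index $\sigma$ is omitted when
$\sigma=(1,\dots,1)$.

Each of the $2^d$ cells $J$ that overlap $I$ meets it in one subcell
$\kappa_{\sigma(J)}$. The face $f_{\sigma(J),i}$ lies on $\partial I$, with outer normal
$-\sigma_i(J)\bm e_i$ and area $2^{1-d}|I|/\Delta x_i$. Take $w=1$ in \eqref{eq:cdg}.
A forward Euler step of length $\Delta t=\theta\tau$, $0<\theta\le1$, then gives the
new cell average
\begin{equation}\label{eq:update}
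 \overline\bU_I^{\rm new}=(1-\theta)\overline\bU_I+\frac\theta{2^d}\sum_J\bR_{\sigma(J)}(\bU_J).
\end{equation}

\begin{lemma}\label{lem:R}
\emph{(i)} If all cell averages and all subcell states are admissible, then so are
the new averages.

\emph{(ii)} Suppose that $R^D_\sigma(\bV)<0$ for some $\sigma$. Place $\bV$ in one cell
and the admissible constant $(\epsilon,\bm0,2\epsilon)$ in all other cells of both
meshes. If $\epsilon$ is small, then one of the new averages has negative density.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:update} and convexity. In (ii), one new density
equals $\theta2^{-d}R_\sigma^D(\bV)+(1-\theta2^{-d})\epsilon$.
\end{proof}

\subsection{Trace inequalities}

For a nonzero polynomial $\phi\ge0$ on $\kappa=[0,1]^d$, put
$T_i(\phi)=\av\phi_{f_i}/\av\phi_\kappa$. The thresholds of this paper are
\begin{align}
 \cN_K&=\sup\Big\{\sum_i\mu_iT_i(\phi):\ 0\ne\phi\in\PP^K,\ \phi\ge0\text{ on }\hat J\Big\},\label{eq:N}\\
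 \Theta_j&=\sup\Big\{\Big(\sum_i\mu_i^2T_i(\phi)^2\Big)^{1/2}:\ 0\ne\phi\in\PP^{2j},\ \phi\ge0\text{ on }\R^d\Big\}.\label{eq:Theta}
\end{align}
Both are proportional to $\tau$. By reflection, they do not change if $\kappa$ is
replaced by another subcell.

The next lemma shows that several faces together cost little more than a single
face. Its proof decomposes the cube radially; compare the estimates for
star-shaped cells in \cite{JR}. The center is chosen here at the vertex opposite
to all the faces $f_i$.

\begin{lemma}\label{lem:pyr}
Let $0\ne\phi\in\PP^K$ be nonnegative on $\kappa$, and let $a_1,\dots,a_d\ge0$. Then
\begin{equation}\label{eq:pyr}
 \sum_ia_iT_i(\phi)\le(k+1)\Big(\sum_ia_i+(K-k)\max_ia_i\Big).
\end{equation}
\end{lemma}

\begin{proof}
The Jacobi polynomials $L_l$ that are orthonormal for the weight $t^b$ on $[0,1]$
satisfy $L_l(1)^2=2l+b+1$ \cite[Chapter IV]{Sz}. By the Cauchy--Schwarz inequality,
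\[
 g(1)^2\le(k+1)(k+b+1)\int_0^1g^2t^b\,dt\qquad\text{if }\deg g\le k,
\]
with equality for $g=\sum_{l\le k}L_l(1)L_l$. Let $\psi\ge0$ on $[0,1]$ have degree at
most $K$. The Markov--Luk\'acs theorem \cite[Section 1.21]{Sz} gives polynomials
$g,\tilde g$ with $\deg g\le k$ such that
\[
 \psi=g^2+t(1-t)\tilde g^2\quad(K=2k),\qquad \psi=tg^2+(1-t)\tilde g^2\quad(K=2k+1).
\]
Take $b=s-1$ in the first case and $b=s$ in the second. For every integer $s\ge1$
this yields the sharp inequality
\begin{equation}\label{eq:1D}
 \psi(1)\le(k+1)(K-k+s)\int_0^1\psi(t)\,t^{s-1}\,dt .
\end{equation}

Fix $s\le d$, and let $\tilde\phi$ be the mean of $\phi$ over $\xi_{s+1},\dots,\xi_d$.
The cube $[0,1]^s$ is the union of $s$ pyramids with disjoint interiors, with apex
$\bm1=(1,\dots,1)$ and bases $\tilde f_i=[0,1]^s\cap\{\xi_i=0\}$. Hence
\begin{equation}\label{eq:cone}
 \av\phi_\kappa=\sum_{i=1}^s\int_{\tilde f_i}\int_0^1
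 \tilde\phi\big(\bm1+t(y-\bm1)\big)\,t^{s-1}\,dt\,dy .
\end{equation}
On each ray, $\tilde\phi$ is a nonnegative polynomial of degree at most $K$ in $t$.
Applying \eqref{eq:1D} gives $\sum_{i\le s}T_i\le(k+1)(K-k+s)$. Now number the
coordinates so that $a_1\ge\dots\ge a_d$, and put $a_{d+1}=0$. Then
\[
 \sum_ia_iT_i=\sum_{s=1}^d(a_s-a_{s+1})\sum_{i\le s}T_i
 \le(k+1)\sum_{s=1}^d(a_s-a_{s+1})(K-k+s),
\]
which is \eqref{eq:pyr}.
\end{proof}

\begin{lemma}\label{lem:bounds}
Let $B_K=(k+1)(K-k+1)$. For all $K,j\ge0$,
\begin{gather}
 |\mu|_1+(B_K-1)\mu_*\ \le\ \cN_K\ \le\ (k+1)\big(|\mu|_1+(K-k)\mu_*\big),\label{eq:Nb}\\
 \sqrt{|\mu|^2+\big((j+1)^4-1\big)\mu_*^2}\ \le\ \Theta_j\ \le\ (j+1)\sqrt{|\mu|^2+j(j+2)\mu_*^2}.\label{eq:Tb}
\end{gather}
The two sides of \eqref{eq:Tb} differ by a factor of at most $\sqrt{1+(d-1)/(j+1)^2}$.
In particular $\Theta_0=|\mu|$, and for $d=1$ one has $\cN_K=B_K\mu_1$ and
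$\Theta_j=(j+1)^2\mu_1$.
\end{lemma}

\begin{proof}
Assume that $\mu_1=\mu_*$. Let $\psi=g^2$ or $\psi=tg^2$ be extremal in \eqref{eq:1D}
with $s=1$, and put $\phi(\xi)=\psi(1-\xi_1)$. Then $\phi\ge0$ on $\hat J$, and
$\phi\ge0$ on $\R^d$ if $K$ is even. Moreover $T_1(\phi)=B_K$ and $T_i(\phi)=1$ for
$i\ge2$. This gives both lower bounds, the second with $K=2j$.

The upper bound in \eqref{eq:Nb} is \eqref{eq:pyr}. For \eqref{eq:Tb}, let $\bn$ be a
unit vector with nonnegative entries, and let $\mu_ln_l$ be the largest of the
numbers $\mu_in_i$. Then \eqref{eq:pyr} with $K=2j$ gives
\[
 \sum_i\mu_in_iT_i\le(j+1)\Big((j+1)\mu_ln_l+\sum_{i\ne l}\mu_in_i\Big)
 \le(j+1)\sqrt{|\mu|^2+j(j+2)\mu_l^2}.
\]
Maximize over $\bn$. Finally, the square of the upper bound is
$(j+1)^4\mu_1^2+(j+1)^2\sum_{i\ge2}\mu_i^2$, and the square of the lower bound is at
least $(j+1)^4\mu_1^2$. This gives the stated factor.
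\end{proof}

\begin{remark}
If $j\le1$ or $d=j=2$, every nonnegative polynomial of degree $2j$ is a sum of
squares \cite{Hi}. In these cases
\[
 \Theta_j=\max_{|\bn|=1}\lambda_{\max}\Big(\sum_in_i\mu_iA_i\Big),
\]
where $A_i$ is the matrix of the quadratic form $g\mapsto\av{g^2}_{f_i}$ in an
orthonormal basis of $\PP^j$ on $\kappa$.
\end{remark}

Define $\Lambda(\phi)=\av\phi_\kappa-\sum_i\mu_i\av\phi_{f_i}$. Then $\cN_K\le1$ means
that $\Lambda(\phi)\ge0$ for all $\phi\in\PP^K$ that are nonnegative on $\hat J$. The
next lemma settles the case used in the two-dimensional computations of \cite{WT17}.

\begin{lemma}\label{lem:K2}
Let $d=2$ and $z=1-\mu_1-\mu_2$. Then $\cN_2\le1$ if and only if
\begin{equation}\label{eq:K2}
 z>2\mu_*\qquad\text{and}\qquad z\ge\frac{3\mu_1^2}{z-2\mu_1}+\frac{3\mu_2^2}{z-2\mu_2}.
\end{equation}
For $\Delta x_1=\Delta x_2=\Delta x$ this reads $\tau/\Delta x\le(3-\sqrt7)/4$.
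\end{lemma}

\begin{proof}
Put $X=2\xi_1-1$ and $Y=2\xi_2-1$. In the basis $1,X,Y$, the form
$g\mapsto\Lambda(g^2)$ has the matrix
\[
 \begin{pmatrix} z&\mu_1&\mu_2\\ \mu_1&(z-2\mu_1)/3&0\\ \mu_2&0&(z-2\mu_2)/3\end{pmatrix}.
\]
It is positive semidefinite exactly when \eqref{eq:K2} holds. This proves necessity.

For sufficiency, increase $\tau$ until the matrix becomes singular; it is enough to
treat that case. There is then an affine function $\ell\ne0$ with $\Lambda(\ell g)=0$
for all affine $g$, and $\ell$ is not constant because $z>0$. So for $\phi\in\PP^2$,
the value $\Lambda(\phi)$ depends only on the restriction of $\phi$ to the line
$\ell=0$. Since $\Lambda(\ell)=0$, this line contains the point
$(X,Y)=(\mu_1,\mu_2)/z$, which is interior to $\kappa$. It meets $\kappa$ in a segment
whose ends lie on two sides $\ell_1=0$ and $\ell_2=0$, where $\ell_1,\ell_2$ are
distinct members of $\{1\pm X,1\pm Y\}$.

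Let $\phi\ge0$ on $\kappa$. By the Markov--Luk\'acs theorem, $\phi=g^2+c\,\ell_1\ell_2$
on the line, with $g$ affine and $c\ge0$. Finally,
\[
 \Lambda(1-X^2)=\tfrac23(z+\mu_1),\qquad \Lambda(1-Y^2)=\tfrac23(z+\mu_2),\qquad
 \Lambda\big((1\pm X)(1\pm Y)\big)=z\pm\mu_1\pm\mu_2
\]
are all positive. Hence $\Lambda(\phi)\ge0$.
\end{proof}

\subsection{Conditions based on point values}

The following theorem sharpens Theorems 4.2 and 4.6 of \cite{WT17}.

\begin{thm}\label{thm:nodal}
Let $K\ge1$.

\emph{(i)} Assume that $\cN_K\le1$, which holds in particular under \eqref{eq:nodal}.
Then there is a finite set $\cS'\subset\hat J$, independent of the data, with the
following property. If every cell polynomial is admissible on $\cS\cup\cS'$, then
all new averages \eqref{eq:update} are admissible.

\emph{(ii)} Conversely, suppose that the new averages are admissible whenever every
cell polynomial is admissible on its whole closed cell. Then $B_K\mu_*\le1$. If $d=1$,
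or if $d=2$ and $K\ge2$, then $\cN_K\le1$.
\end{thm}

\begin{proof}
(i) The evaluations at points of $\hat J$ form a compact set of functionals on
$\PP^K$, each with value one on the constant $1$. The convex cone they generate is
therefore closed. By separation it contains $\Lambda$, so
$\Lambda(\phi)=\sum_sw_s\phi(\xi^s)$ with finitely many $w_s\ge0$ and $\xi^s\in\hat J$.
The lower bound in \eqref{eq:Nb} and $B_K\ge2$ give $\sum_sw_s=1-|\mu|_1>0$. Let
$\cS'$ consist of the $\xi^s$ and their reflections in the coordinate planes. Then
\[
 \bR(\bV)=\sum_sw_s\bV(\xi^s)+\sum_i\mu_i\av{\bV+\bF_i(\bV)}_{f_i}\in\G+\overline\G\subset\G
\]
by \eqref{eq:LF}. The other subcell states are treated by reflection. The old
averages are positive combinations of values on $\cS$, so Lemma \ref{lem:R}(i) applies.

(ii) Suppose that $B_K\mu_1>1$, where $\mu_1=\mu_*$. Take $\phi$ from the first
paragraph of the proof of Lemma \ref{lem:bounds}. For $0<\epsilon<1$ put
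\[
 D=c\epsilon(\phi+\epsilon),\qquad \mm=-\bm e_1,\qquad E=1+\epsilon,
\]
with $c>0$ so small that $D<\epsilon$ on $\hat J$. This polynomial is admissible on
$\hat J$, because $q\ge E-|\mm|-D>0$. By Lemma \ref{lem:vel}, $\bv\to-\bm e_1$ as
$\epsilon\to0$. Thus $R^D/(c\epsilon)\to(1-B_K\mu_1)\av\phi_\kappa<0$, which contradicts
the hypothesis by Lemma \ref{lem:R}(ii). For $d=1$ one has $B_K\mu_1=\cN_K$.

Now let $d=2$, $K\ge2$ and $\cN_K>1$. Take $\phi\in\PP^K$ with $\phi\ge0$ on $\hat J$ and
$\Lambda(\phi)<0$. Define $D$ as before, and put
\[
 \mm=-(\xi_2^2,\ \xi_1^2),\qquad E=\xi_1^2+\xi_2^2+\epsilon .
\]
Again $E-|\mm|-D>0$ on $\hat J$. The Gauss nodes of $f_i$ avoid the origin, and at
each of them $\mm/E\to-\bm e_i$. Lemma \ref{lem:vel} gives
$R^D/(c\epsilon)\to\Lambda(\phi)<0$, a contradiction as before.
\end{proof}

By (ii), the explicit condition \eqref{eq:nodal} is optimal up to a factor
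$1+(d-1)/(K-k+1)$ in every dimension. Under \eqref{eq:nodal} the set $\cS'$ can also be
written down. Apply Gauss rules in \eqref{eq:cone} to $y$ and to the averaged
variables. In $t$, apply the Gauss--Radau rule ($K$ even) or the Gauss--Lobatto rule
($K$ odd) for the weight $t^{s-1}$, whose weight at $t=1$ is the reciprocal of the
constant in \eqref{eq:1D}.

\subsection{A limiter with the optimal PCP condition}

\begin{Def}
A \emph{cellwise limiter} is a map $\Pi$ on the polynomials of one cell that have an
admissible average. It preserves the average, leaves constants unchanged, and
returns a polynomial that is admissible on $\cS$. It may depend on $\tau$, the mesh
and the EOS. It is \emph{PCP} if the step \eqref{eq:update}, applied to limited
polynomials, always gives admissible averages.
\end{Def}

Say that a polynomial \emph{passes} if it is admissible on $\cS$ and its $2^d$ subcell
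states are admissible. This test uses only fluxes that the scheme needs anyway.
Checking a few combinations of values in place of interior points follows the idea
of \cite{JR}, and the cascade below is in the spirit of \cite{CDL}.

Let $\bV$ have average $\overline\bV\in\G$, density $D_V$ and mean density
$\overline D$. Put $\epsilon=\min\{\Delta^{K+1},\overline D,q(\overline\bV)\}$. The
limiter $\Pi_0$ consists of three steps. The first two are those of \cite{ZS2,WT17},
applied on $\cS$ only.

\medskip\noindent\textbf{Step (i).} Let $D_{\min}=\min_{\cS}D_V$. If $D_{\min}<\epsilon$,
replace $D_V$ by $\overline D+\vartheta_1(D_V-\overline D)$, where
$\vartheta_1=(\overline D-\epsilon)/(\overline D-D_{\min})$. Call the result $\hat\bV$.

\medskip\noindent\textbf{Step (ii).} Let $q_{\min}=\min_{\cS}q(\hat\bV)$. If
$q_{\min}<\epsilon$, put $\bV_1=\overline\bV+\vartheta_2(\hat\bV-\overline\bV)$, where
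$\vartheta_2=(q(\overline\bV)-\epsilon)/(q(\overline\bV)-q_{\min})$. Otherwise put
$\bV_1=\hat\bV$.

\medskip\noindent\textbf{Step (iii).} Let $\bV_2$ be $\bV_1$ with its density replaced
by $\overline D$. Return $\bV_1$ if it passes, otherwise $\bV_2$ if it passes, and
otherwise $\overline\bV$.

\medskip
Since $q$ is concave, $\bV_1$ satisfies $D\ge\epsilon$ and $q\ge\epsilon$ on $\cS$. Thus
$\Pi_0$ is a cellwise limiter.

\begin{thm}\label{thm:pcp}
Let $K\ge0$ and $d\ge1$.

\emph{(i)} If $|\mu|<1$, that is, if
\[
 \tau<\frac12\Big(\sum_{i=1}^d\Delta x_i^{-2}\Big)^{-1/2},
\]
then $\Pi_0$ is PCP. The same holds for $|\mu|=1$ if $c_s^2<1$ everywhere. Consider any
time discretization whose stages are convex combinations of earlier stages and of
forward Euler steps of length at most $\tau$, with $\Pi_0$ applied to the initial
data and after each stage. If the initial averages are admissible, then all later
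averages and all limited values on $\cS$ are admissible.

\emph{(ii)} If $|\mu|>1$, there are admissible piecewise constant data for which one
forward Euler step gives a negative mean density. Hence no limiter that leaves such
data unchanged is PCP.
\end{thm}

\begin{proof}
(i) For a constant, $\bR_\sigma(\overline\bV)=\overline\bV+\bn\cdot\bF(\overline\bV)$ with
$n_i=\sigma_i\mu_i$, so $|\bn|=|\mu|$. By Theorem \ref{thm:eos}, $\overline\bV$ passes.
Hence the output of $\Pi_0$ always passes, and Lemma \ref{lem:R}(i) applies. The last
assertion follows by convexity and induction over the stages.

(ii) Take a constant state with $\bv=-a\mu/|\mu|$, where $1/|\mu|<a<1$. Then
$R^D=D(1-a|\mu|)<0$, and Lemma \ref{lem:R}(ii) applies.
\end{proof}

Part (i) covers the third-order strong stability preserving methods \cite{GKS} used
in \cite{WT17}: the Runge--Kutta method with $\Delta t\le\tau$ and the multi-step
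method with $\Delta t\le\tau/3$.

\subsection{The optimal conditions for accuracy}

As in \cite{ZS1}, the accuracy of a limiter is measured by how much it changes an
accurate approximation of a smooth function. Fix $\mu$ and let $\Delta\to0$. Let
$\mathcal U_r(M)$ be the set of functions $\bU=(D,\mm,E)$ on the unit ball about the
cell center such that
\[
 \|\bU\|_{C^r}\le M,\qquad D\ge0,\qquad q(\bU)\ge1/M .
\]
The density is allowed to vanish. Below, $\|\cdot\|$ is the supremum over the cell of
the Euclidean norm.

\begin{thm}\label{thm:acc}
Let $1\le r\le K+1$ and $j=\lfloor(r-1)/2\rfloor$.

\emph{(i)} Assume \eqref{eq:vac} and $\Theta_j<1$. For each $M$ there are $C,\eta_0>0$
with the following property. Let $\bU\in\mathcal U_r(M)$, let $\bV$ be a polynomial of
degree at most $K$ with admissible average, and put $\delta=\|\bV-\bU\|$. If
$\Delta+\delta\le\eta_0$, then
\begin{equation}\label{eq:acc}
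 \|\Pi_0\bV-\bV\|\le C(\delta+\Delta^r).
\end{equation}

\emph{(ii)} Assume $\Theta_j>1$. There are $M,c>0$ such that, for every $\Delta\le1$, some
polynomial $\bU\in\mathcal U_r(M)$ of degree at most $K$ with admissible average
satisfies
\[
 \|\Pi\bU-\bU\|\ge c\Delta^{2j}\ge c\Delta^{r-1}
\]
for every cellwise PCP limiter $\Pi$.

\emph{(iii)} Assume only $|\mu|<1$. If $\bU\in\mathcal U_r(M)$ also satisfies $D\ge1/M$,
then $\Pi_0\bV=\bV$ once $\Delta+\delta$ is small enough.
\end{thm}

\begin{proof}
(i) Put $\eta=\delta+\Delta^r$. Note that $|\mu|=\Theta_0\le\Theta_j<1$.

We first bound the change made in Step (i), by the argument of \cite{ZS1}. The
polynomial $D_V-D_{\min}$ is nonnegative on $\cS$. Its mean $\overline D-D_{\min}$ is a
combination, with fixed positive weights, of its values at the Gauss nodes of the
subcells. These values determine it because $Q\ge K+1$. Hence
$\|D_V-\overline D\|\le C_1(\overline D-D_{\min})$ with a constant $C_1$. Since
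$D_{\min}\ge-\delta$, it follows that, when Step (i) is active,
\begin{equation}\label{eq:step1}
 \|\hat\bV-\bV\|=\frac{\epsilon-D_{\min}}{\overline D-D_{\min}}\,\|D_V-\overline D\|
 \le C_1(\epsilon+\delta)\le C_1\eta .
\end{equation}

Suppose that (i) is false. Then there is a sequence of data with $\Delta+\delta\to0$ and
\begin{equation}\label{eq:contra}
 \|\Pi_0\bV-\bV\|/\eta\to\infty .
\end{equation}
We omit its index and pass to subsequences freely. The values $\bU(x_J)$ converge to
some $\bU_0$ with $D_0\ge0$ and $q(\bU_0)\ge1/M$. By \eqref{eq:step1}, $\hat\bV\to\bU_0$
uniformly on the cell. Thus Step (ii) is eventually inactive and $\bV_1=\hat\bV$. Also
$\bV_2\to\bU_0$ uniformly, so both $\bV_1$ and $\bV_2$ are eventually admissible on $\cS$.

By \eqref{eq:vac}, the fluxes and the velocity extend continuously to $\bU_0$. Let
$\bv_0$ be the limiting velocity, so that $|\bv_0|<1$. For $l=1,2$ one has
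$\bR_\sigma(\bV_l)\to\bU_0+\bn\cdot\bF(\bU_0)$ with $n_i=\sigma_i\mu_i$. By
\eqref{eq:LF} and continuity, $q\big(\bU_0+|\mu|^{-1}\bn\cdot\bF(\bU_0)\big)\ge0$.
Concavity then gives
\[
 q\big(\bU_0+\bn\cdot\bF(\bU_0)\big)\ge(1-|\mu|)\,q(\bU_0)>0 .
\]
So $\bV_l$ eventually passes as soon as all its densities $R^D_\sigma(\bV_l)$ are
positive. For $\bV_2$,
\[
 R_\sigma^D(\bV_2)/\overline D\to1+\bn\cdot\bv_0\ge1-|\mu|>0 .
\]
Therefore $\bV_2$ eventually passes, and the output is $\bV_1$ or $\bV_2$.

Let $N$ be the maximum on the cell of the density $D$ of $\bU$. If $N/\eta$ stays
bounded along a subsequence, then $\|D_V\|=O(\eta)$. Both candidates are then within
$O(\eta)$ of $\bV$, contrary to \eqref{eq:contra}. Hence $N/\eta\to\infty$.

Consider $D/N$ as a function of $\xi$. It is defined and nonnegative for
$|\xi|<2/\Delta$, and its maximum on $\hat J$ is one. Its derivatives of order $r$ are
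$O(\Delta^r/N)=o(1)$. Its Taylor polynomials of degree $r-1$ at the origin are
therefore bounded on $\hat J$. Along a subsequence, $D/N$ thus converges locally
uniformly on $\R^d$ to a polynomial $\phi\ne0$ of degree at most $r-1$. This polynomial
is nonnegative on all of $\R^d$, so its degree is even and $\phi\in\PP^{2j}$.

By \eqref{eq:step1}, the density of $\bV_1$ divided by $N$ also converges to $\phi$ on
$\hat J$. The Cauchy--Schwarz inequality and \eqref{eq:Theta} give
\[
 \frac{R_\sigma^D(\bV_1)}N\to\av\phi_{\kappa_\sigma}+\sum_i\sigma_i\mu_iv_{0,i}\av\phi_{f_{\sigma,i}}
 \ge(1-\Theta_j)\av\phi_{\kappa_\sigma}>0 .
\]
So $\bV_1$ eventually passes, and \eqref{eq:step1} contradicts \eqref{eq:contra}.

(ii) Choose $\phi\in\PP^{2j}$, nonnegative on $\R^d$, and a unit vector $\bn$ with
$\sum_i\mu_in_i\av\phi_{f_i}>\av\phi_\kappa$. By continuity there is $\beta>0$ such that
\begin{equation}\label{eq:neg}
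 \av{\tilde\phi}_\kappa+\sum_i\mu_i\av{\tilde\phi\,v_i}_{f_i}<0
\end{equation}
whenever $\|\tilde\phi-\phi\|\le\beta$ and $|\bv+\bn|\le\beta$ on $\cS$. By Lemma
\ref{lem:vel} there is $a>0$ such that $|\bv+\bn|\le\beta$ for every admissible state
with $|(\mm,E)-(-\bn,1)|\le2a$. Put
\[
 \bU=\big(b\Delta^{2j}\phi(\xi),\ -\bn,\ 1+a\big).
\]
As a polynomial in $x-x_J$, the function $\Delta^{2j}\phi(\xi)$ has coefficients that
are bounded for $\Delta\le1$. Fix $b>0$ so small that $D\le a/2$ on the unit ball for
all such $\Delta$. Then $q(\bU)\ge a/2$, the average of $\bU$ is admissible, and
$\bU\in\mathcal U_r(M)$ with $M$ independent of $\Delta$.

Let $c=\min\{a,b\beta\}$, and suppose that $\|\Pi\bU-\bU\|<c\Delta^{2j}$. Then
\eqref{eq:neg} applies to the velocities of $\Pi\bU$ and to its density divided by
$b\Delta^{2j}$. Thus $R^D(\Pi\bU)<0$. Since $\Pi$ leaves constants unchanged, Lemma
\ref{lem:R}(ii) shows that $\Pi$ is not PCP.

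(iii) Here $\bU(x_J)$ lies in a fixed compact subset of $\G$, and
$\|\bV-\bU(x_J)\|=O(\Delta+\delta)$. Steps (i) and (ii) are therefore inactive for small
$\Delta+\delta$. By \eqref{eq:LF} and the continuity of the fluxes on $\G$, the
polynomial $\bV$ passes.
\end{proof}

Taking $r=K+1$ and using \eqref{eq:Tb} shows that \eqref{eq:full} guarantees full
order. More generally, suppose that $\Theta_j<1<\Theta_{j+1}$ and $2j+2\le K$. Then the
best order that a cellwise PCP limiter can guarantee at zeros of the density is
exactly $2j+2$, and $\Pi_0$ achieves it. Limiters that modify the fluxes between
neighboring cells are not cellwise, and part (ii) makes no claim about them.

\begin{remark}
The lower bound on $q(\bU)$ cannot be dropped from \eqref{eq:acc}, for any cellwise
limiter or time step. Let $d=1$ and $r\ge2$. On the cell centered at $0$, take
$\bU=(1,x,\sqrt{1+x^2})$ and $\bV=(1,x,1+\Delta^4)$, so that $\delta=O(\Delta^2)$. Consider
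any polynomial with the same average as $\bV$ that is admissible at the Gauss nodes.
Its nodal values satisfy $D_s=O(1)$ and
$\sum_sw_s\big(\sqrt{D_s^2+m_s^2}-D_s\big)<\Delta^4$, where $w_s$ are the Gauss weights.
Hence $m_s=O(\Delta^2)$, and this polynomial differs from $\bV$ by at least a constant
times $\Delta$.
\end{remark}

\section{Comparison of the time step conditions}\label{sec:cmp}

A cell average decomposition on the subcell is an identity
\[
 \av\phi_\kappa=\sum_i\omega_i\av\phi_{f_i}+\sum_sw_s\phi(\xi^s)\qquad\text{for all }\phi\in\PP^K,
\]
with $w_s\ge0$ and $\xi^s\in\hat J$. With the speed of light as the wave speed bound,
it yields the PCP property for $\mu_i\le\omega_i$. Any such condition implies
$\cN_K\le1$. The next result shows that the explicit condition \eqref{eq:full} already
improves on all of them, including those that have not been constructed.

\begin{thm}\label{thm:cmp}
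If $d\ge2$ or $K$ is odd, then
\[
 \Theta_k\le(k+1)\sqrt{|\mu|^2+k(k+2)\mu_*^2}<\cN_K .
\]
\end{thm}

\begin{proof}
Let $\mu_1=\mu_*$ and $\Sigma=\sum_{i\ge2}\mu_i$. The square of the middle expression is
at most
\[
 (k+1)^4\mu_1^2+(k+1)^2\mu_1\Sigma\le\big((k+1)^2\mu_1+\Sigma\big)^2\le(B_K\mu_1+\Sigma)^2\le\cN_K^2,
\]
by \eqref{eq:Nb}. The first inequality is strict if $d\ge2$, and the second is strict
if $K$ is odd.
\end{proof}

Table \ref{tab} evaluates the conditions on square meshes in two dimensions. Its
second row applies the optimal decomposition of \cite{CDW} to each subcell. This gives
$|\mu|_1\le1/4$ for $K=2,3$ and $|\mu|_1\le2-\sqrt{14}/2$ for $K=4,5$. For $K=2$, the PCP
time step is about $8.5$ times that of \cite{WT17}. The step that guarantees full
order at zeros of the density is about $2.7$ times as large as in \cite{WT17}.

\begin{table}[htbp]
\centering
\caption{Bounds on $\tau/\Delta x$ for $d=2$ and $\Delta x_1=\Delta x_2=\Delta x$.}\label{tab}
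\medskip
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $K=2$ & $K=3$ & $K=4$ & $K=5$\\
\hline
Condition \eqref{eq:WT} of \cite{WT17} & 0.0417 & 0.0417 & 0.0208 & 0.0208\\
Decomposition of \cite{CDW} on each subcell & 0.0625 & 0.0625 & 0.0323 & 0.0323\\
\hline
Point values, explicit condition \eqref{eq:nodal} & 0.0833 & 0.0625 & 0.0417 & 0.0333\\
Point values, exact condition \eqref{eq:K2} & 0.0886 & -- & -- & --\\
$\Pi_0$ has full order below & 0.1118 & 0.1118 & 0.0527 & 0.0527\\
No cellwise PCP limiter has full order above & 0.1213 & 0.1213 & 0.0552 & 0.0552\\
$\Pi_0$ is PCP below (optimal) & 0.3536 & 0.3536 & 0.3536 & 0.3536\\
\hline
\end{tabular}
\end{table}

These values are computed from the formulas above, and no flow simulations are
reported. They are uniform over all admissible data. A computation must also respect
the linear stability limit of the scheme, which is a separate requirement. Likewise,
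Theorem \ref{thm:acc} bounds the error caused by the limiter and is not a convergence
theorem.

\section{Conclusions}\label{sec:con}

The PCP property of central DG methods for special RHD was established for every
causal EOS, every degree and every dimension, under the optimal condition $|\mu|<1$.
Causality was shown to be the exact condition for the conservative cone to
parametrize the primitive states. The thresholds $\Theta_j$ were shown to determine the
order that a cellwise PCP limiter can keep at zeros of the density, and one limiter
was shown to attain all of them. The classical approach through point values was
also analyzed, and it was found to be strictly more restrictive for $d\ge2$ when it
is based on a cell average decomposition.

Some questions remain open. For $d\ge2$, no closed form is obtained for $\Theta_j$ with
$j\ge1$ or for $\cN_K$ with $K\ge3$, although \eqref{eq:Nb} and \eqref{eq:Tb} determine
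them asymptotically. The borderline case $\Theta_j=1$ of Theorem \ref{thm:acc} is not
decided. For $d\ge3$, and for $d=2$ with $K=1$, the threshold for point values is
known only up to the factor stated after Theorem \ref{thm:nodal}.

\end{document}
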